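\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}

\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\F{{\mathbb{F}}}
\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\mideal}{\mathfrak{m}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[Logarithmic forms and colorings]{Logarithmic forms of graphic arrangements and\\ colorings of complement graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
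Abe and Murai described the logarithmic vector fields and $1$-forms of a graphic arrangement $\A_G$ by Stanley--Reisner theory.
We describe the logarithmic forms of every order: $\Omega^p(\A_G)$ is built from the proper $p$-colorings of the induced subgraphs of the complement of $G$.
This gives a Hochster-type formula for all $p$, and a basis over every field for $p=2$.
We prove that no such basis exists for $p\geq 3$, because the Hilbert series of $\Omega^p(\A_G)$, and hence the Solomon--Terao polynomial of a graph, can change in any prescribed prime characteristic.
We also compute the Solomon--Terao polynomials of all complements of chordal graphs and determine which of these arrangements are tame.
\end{abstract}

\maketitle

\section{Introduction}

The modules $\Omega^p(\A)$ of logarithmic differential forms are basic algebraic invariants of a hyperplane arrangement $\A$.
If $\A$ is free, they are the exterior powers of one free module.
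If $\A$ is not free, each order has to be studied, and all orders are needed: the Solomon--Terao formula \cite{ST} computes the characteristic polynomial from all their Hilbert series, and tameness is a condition on all their projective dimensions.
For a graphic arrangement in $\K^\ell$, which is free exactly when the graph is chordal \cite{ER}, two orders are now well understood.
Abe and Murai described $\Omega^1$ by a cover ideal \cite{AM1}.
Using generators found by M\"uhlherr \cite{Mu}, they also described the module of logarithmic vector fields, which is isomorphic to $\Omega^{\ell-1}$, by the face ring of a simplicial poset \cite{AM2}.
For the orders in between, we know of no description beyond special cases such as chordal graphs and cycles, the latter being generic arrangements \cite{RT}.
In this paper we treat all graphs and all orders, and we find the order at which a description independent of the field ceases to exist.

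We begin with notation.
Let $\K$ be a field and $S=\K[x_1,\dots,x_\ell]$.
For an arrangement $\A$ in $\K^\ell$ with defining polynomial $Q$, a {\bf logarithmic $p$-form} is a rational $p$-form $\eta$ such that $Q\eta$ is polynomial and $d\alpha\wedge\eta$ has no pole along $\{\alpha=0\}$ for every linear factor $\alpha$ of $Q$.
These forms make up the $S$-module $\Omega^p(\A)$, which we grade by $\deg x_i=1$ and $\deg dx_i=0$.
The module $Q\,\Omega^{\ell-p}(\A)$ is isomorphic to the module $D^p(\A)$ of logarithmic vector fields of order $p$.
Thus knowing the Hilbert series of all $\Omega^p(\A)$ is the same as knowing the {\bf Solomon--Terao polynomial}
\[
\Psi(\A;q,z)=\sum_{p=0}^\ell \Hilb\big(D^p(\A),q\big)\big(z(q-1)-1\big)^p .
\]
The arrangement $\A$ is {\bf tame} if $\pd_S\Omega^p(\A)\leq p$ for all $p$; see \cite{Ab}.

Let $G$ be a simple graph on $V=[\ell]=\{1,\dots,\ell\}$, let $G^c$ be its complement, and let $\A_G$ consist of the hyperplanes $x_i=x_j$ for the edges $\{i,j\}$ of $G$.
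Fix $p\geq1$.
Let $T=\K[t_1,\dots,t_p]$ and let $E=\K[e_1,\dots,e_p]\subset T$ be the ring of symmetric polynomials.
A {\bf coloring} of $W\subset V$ is a map $\kappa:W\to[p]$.
We call it {\bf proper} if it is a proper coloring of the induced subgraph $G^c[W]$, that is, if each color class is a clique of $G$.

Let $C_W$ be the free $E$-module of polynomials in $E[x_i\mid i\in W]$ of degree less than $p$ in each $x_i$.
For $f\in C_W$, let $f(\kappa)\in T$ be its value at $x_i=t_{\kappa(i)}$.
Define the $E$-modules
\begin{align*}
I_W&=\{f\in C_W\mid f(\kappa)=0 \text{ for every improper coloring }\kappa\},\\
O_W&=\{f\in C_W\mid f(\kappa)=0 \text{ for every surjective coloring }\kappa\},\\
N_W&=I_W/(I_W\cap O_W).
\end{align*}
So $N_W$ is a module of functions on the ordered partitions of $W$ into $p$ nonempty cliques, and it depends only on $G[W]$.
For $f\in E[x_1,\dots,x_\ell]$, put
\[
\omega_W(f)=\sum_{\substack{i_1<\dots<i_p\\ i_1,\dots,i_p\in W}}
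f\big|_{t_1=x_{i_1},\dots,t_p=x_{i_p}}\,
\frac{\prod_{a<b}(x_{i_b}-x_{i_a})}{\prod_{a=1}^p\prod_{j\in W\setminus\{i_a\}}(x_j-x_{i_a})}\,
dx_{i_1}\wedge\dots\wedge dx_{i_p}.
\]
Our first result is the following.

\begin{theorem}
\label{thm:main}
For every graph $G$, every field $\K$ and every $p\geq 1$, the map
\[
\bigoplus_{W\subset V}\K[x_i\mid i\notin W]\otimes_\K N_W\longrightarrow\Omega^p(\A_G),\qquad g\otimes f\longmapsto g\,\omega_W(f),
\]
is well defined and bijective.
\end{theorem}

For $p=1$, the nonzero summands correspond to the cliques of $G$, and the forms $\omega_W(1)$ are the generators of $\Omega^1(\A_G)$ found in \cite{AM1}.
In that case, and for vector fields \cite{AM2}, the Hilbert series is obtained by counting subgraphs.
Our second result says exactly for which $p$ this persists.
Write $c(W)$ for the number of connected components of $G^c[W]$, and let $\epsilon(W)$ be $1$ if $W$ is a clique of $G$ and $0$ otherwise.

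\begin{theorem}
\label{thm:dichotomy}\
\begin{itemize}
\item[(1)] For every graph $G$ and every field $\K$,
\[
\Hilb\big(\Omega^2(\A_G),q\big)=\sum_{W}\frac{q^{2-|W|}\big((1+q^{-1})^{c(W)-1}-\epsilon(W)\big)}{(1-q)^{\ell-|W|+2}},
\]
where $W$ runs over the nonempty subsets of $V$ with $G^c[W]$ bipartite.
\item[(2)] For every $p\geq3$ and every prime $m$, there is a graph $G$ such that the Hilbert series of $\Omega^p(\A_G)$ in characteristic $m$ differs from the one in characteristic $0$.
In particular, the Solomon--Terao polynomial of a graphic arrangement is not determined by the graph alone.
\end{itemize}
\end{theorem}

Part (1) comes from an explicit list of homogeneous forms with integer coefficients that is a $\K$-basis for every $\K$ (Proposition \ref{prop:basis2}).
By part (2), no such list exists in general for $p\geq 3$.
Logarithmic modules were known to depend on the representation of a matroid \cite{Zi,Ts}.
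Here the dependence occurs for a totally unimodular matrix, for which the lattice, freeness, and the Hilbert series of $D^1$, $\Omega^1$ and $\Omega^2$ are the same over all fields.

Theorem \ref{thm:main} also gives homological information. We prove the following.
\begin{itemize}
\item The local cohomology of every $\Omega^p(\A_G)$ is given by a Hochster-type sum over the induced subgraphs of $G$ (Theorem \ref{thm:hochster}).
\item If $G^c$ is an odd cycle of length $\ell\geq5$, then $\pd_S\Omega^2(\A_G)$ takes the largest possible value $\ell-3$ (Corollary \ref{cor:antihole}).
This contrasts with the bound $\pd_S\Omega^1(\A_G)\leq \ell/2-1$ of \cite{AM1}.
\item If $G^c$ is chordal, then all the Hilbert series have a closed form (Corollary \ref{cor:cochordal}), and $\A_G$ is tame if and only if $G$ has no induced octahedron (Theorem \ref{thm:tame}).
That the octahedron itself is not tame follows from \cite{KKMSW}.
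\end{itemize}
We do not classify all tame graphic arrangements, and we do not decide whether the Hilbert series of $D^2(\A_G)$ depends on the field.

The starting point of the proof is the isomorphism of Abe and Murai \cite{AM1} between $\Omega^1(\A_G)$ and a quotient of the cover ideal of $G^c$.
We combine it with the classical identification of $\bigwedge^p\K[t]$ with symmetric polynomials (see \cite{LT}).
The resulting ideal is not monomial.
The new observation is that it is a squarefree module, in the sense of Yanagawa \cite{Ya} but with coefficients in $E$, in the variables $y_i=\prod_{a}(x_i-t_a)$.
Polynomials vanishing on improper colorings have a long history; see \cite{AT}.
The module $I_W$ is also the zeroth chromatic cohomology of $G^c[W]$, in the sense of Helme-Guizon and Rong \cite{HR}, for the algebra $E[x]/(\prod_a(x-t_a))$.
Torsion in the first chromatic cohomology for $\Z[x]/(x^3)$ was studied in \cite{PPS}; our proof of Theorem \ref{thm:dichotomy}(2) is independent of that work and uses Kempe changes.

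We prove Theorem \ref{thm:main} in \S2 and Theorem \ref{thm:dichotomy} in \S3. The homological results are in \S4.

\section{Proof of Theorem \ref{thm:main}}

We first present $\Omega^p(\A_G)$ as a quotient of an ideal, and then decompose the ideal and the kernel simultaneously.

\subsection*{A presentation of $\Omega^p(\A_G)$}
Let $B=E[x_1,\dots,x_\ell]$ and $\omega=\omega_V$.
For $U\subset V$ and a coloring $\varphi$ of $U$, let $\mathfrak p_\varphi\subset B$ be the kernel of the substitution
\[
B\longrightarrow T[x_i\mid i\notin U],\qquad x_i\longmapsto t_{\varphi(i)}\quad(i\in U).
\]
Let $J$ be the intersection of the ideals $\mathfrak p_\varphi$, where $\varphi$ runs over the constant colorings of the edges of $G^c$.
By symmetry in $t_1,\dots,t_p$, it is enough to use the color $1$.
The definition of $\omega$ shows that $\ker\omega$ is the intersection of the $\mathfrak p_\varphi$ over all bijections $\varphi:U\to[p]$ with $U\subset V$.

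Let $M=S[t]$ and $\Delta=\prod_{a<b}(t_b-t_a)$.
The Schur polynomials form a $\K$-basis of $E$, so the map $f_1\wedge\dots\wedge f_p\mapsto\det(f_a(t_b))$ identifies $\bigwedge^p_SM$ with $\Delta B$.
Let $M_0\subset M$ consist of the polynomials of degree less than $\ell$ in $t$.

\begin{lemma}
\label{lem:presentation}
One has $\omega(J)=\Omega^p(\A_G)$.
More precisely, $\xi\mapsto\omega(\xi/\Delta)$ is an isomorphism from $\Delta J\cap\bigwedge^pM_0$ onto $\Omega^p(\A_G)$.
\end{lemma}

\begin{proof}
We may assume $p\leq\ell$.
Put $\pi_i=\prod_{j\neq i}(x_j-x_i)$ and $\rho(f)=\sum_i f(x_i)\,dx_i/\pi_i$ for $f\in M$.
Since $f(x_i)/\pi_i+f(x_j)/\pi_j$ has no pole along $x_i=x_j$, the form $\rho(f)$ is logarithmic for the complete graph $K_\ell$.
The coefficient matrix of $\rho(1),\dots,\rho(t^{\ell-1})$ has determinant $\pm1/\prod_{i<j}(x_i-x_j)$.
By Saito's criterion these forms are a basis of $\Omega^1(\A_{K_\ell})$, and $\Omega^p(\A_{K_\ell})=\bigwedge^p\Omega^1(\A_{K_\ell})$; see \cite[\S4.4]{OT}.
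As $(\bigwedge^p\rho)(\xi)=\omega(\xi/\Delta)$, this proves the lemma for $K_\ell$, where $J=B$.

In general, $\Omega^p(\A_G)$ consists of the forms in $\Omega^p(\A_{K_\ell})$ that have no pole along $x_i=x_j$ for any edge $\{i,j\}$ of $G^c$.
The fraction in the definition of $\omega$ has a simple pole along $x_i=x_j$ if $\{i_1,\dots,i_p\}$ meets $\{i,j\}$, and no pole otherwise.
So $\omega(f)$ has no pole along $x_i=x_j$ if and only if
\begin{equation}
\label{eq:nopole}
f\big|_{t_1=x_{i_1},\dots,t_p=x_{i_p}}\in(x_i-x_j)\quad\text{for all $p$-sets $\{i_1,\dots,i_p\}$ meeting $\{i,j\}$.}
\end{equation}
Hence $\omega(J)\subset\Omega^p(\A_G)$.

Conversely, suppose that $\Delta f\in\bigwedge^pM_0$ and that \eqref{eq:nopole} holds.
Then $f$ has degree at most $\ell-p$ in each $t_a$.
Let $\bar f$ be obtained from $f$ by setting $t_1=x_i=x_j$.
The polynomial $\bar f\prod_{2\leq a<b}(t_b-t_a)$ has degree at most $\ell-2$ in each of $t_2,\dots,t_p$.
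It vanishes whenever $t_2,\dots,t_p$ are taken from the $\ell-1$ variables $x_k$ with $k\neq i$: by \eqref{eq:nopole} if they are distinct, and trivially if not.
Thus $\bar f=0$.
So $\omega(f)\in\Omega^p(\A_G)$ implies $f\in J$, which completes the proof.
\end{proof}

\subsection*{Decomposition by induced subgraphs}
Let $P(z)=\prod_{a=1}^p(z-t_a)\in E[z]$ and $y_i=P(x_i)$, and write $y_U=\prod_{i\in U}y_i$.
Division by the monic polynomial $P$ gives $E[x_i]=C_{\{i\}}\oplus y_iE[x_i]$.
Taking the tensor product over $i$, we see that every $f\in B$ has a unique expression
\begin{equation}
\label{eq:expansion}
f=\sum_{W\subset V}\sum_{g}y_{V\setminus W}\,g\,f_{W,g},\qquad f_{W,g}\in C_W,
\end{equation}
where $g$ runs over the monomials in the variables $x_i$ with $i\notin W$.

\begin{lemma}
\label{lem:split}
Let $\varphi$ be a coloring of $U\subset V$.
Then $f\in\mathfrak p_\varphi$ if and only if $f_{W,g}(\kappa)=0$ for all $W\supset U$, all $g$, and all colorings $\kappa$ of $W$ extending $\varphi$.
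\end{lemma}

\begin{proof}
The substitution defined by $\varphi$ sends $y_i$ to zero for $i\in U$, so it kills the terms of \eqref{eq:expansion} with $W\not\supset U$.
In the other terms it changes only $f_{W,g}$.
The result is an expansion of the form \eqref{eq:expansion} in $T[x_i\mid i\notin U]$.
By uniqueness, it is zero if and only if the image of each $f_{W,g}$ with $W\supset U$ is zero.
This image has degree less than $p$ in each $x_i$, so it is zero if and only if it vanishes on $\{t_1,\dots,t_p\}^{W\setminus U}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A coloring is improper if and only if it extends a constant coloring of an edge of $G^c$.
It is surjective if and only if it extends a bijection onto $[p]$.
So Lemma \ref{lem:split} gives
\begin{equation}
\label{eq:decomp}
\begin{aligned}
J&=\bigoplus_{W\subset V} y_{V\setminus W}\,\K[x_i\mid i\notin W]\otimes_\K I_W,\\
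\ker\omega&=\bigoplus_{W\subset V} y_{V\setminus W}\,\K[x_i\mid i\notin W]\otimes_\K O_W.
\end{aligned}
\end{equation}
Under $t_a=x_{i_a}$, the element $y_j$ becomes $\prod_a(x_j-x_{i_a})$.
Hence $\omega(y_{V\setminus W}\,gf)=g\,\omega_W(f)$.
The theorem now follows from $\Omega^p(\A_G)\cong J/(J\cap\ker\omega)$, which is Lemma \ref{lem:presentation}.
\end{proof}

The map $\omega_W$ is homogeneous of degree $\binom p2-p(|W|-1)$. Therefore
\begin{equation}
\label{eq:hilb}
\Hilb\big(\Omega^p(\A_G),q\big)=\sum_{W\subset V}\frac{q^{\binom p2-p(|W|-1)}\Hilb(N_W,q)}{(1-q)^{\ell-|W|}}.
\end{equation}

\begin{rem}
The $S$-module structure can be read from the decomposition.
For $i\in W$ and $f\in I_W$, write $x_if=f'+y_if''$ with $f'\in C_W$ and $f''\in C_{W\setminus\{i\}}$.
Then $f'\in I_W$ and $f''\in I_{W\setminus\{i\}}$ by \eqref{eq:decomp}, and $x_i\,\omega_W(f)=\omega_W(f')+\omega_{W\setminus\{i\}}(f'')$.
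\end{rem}

The next statement gives an intrinsic meaning to $N_V$.

\begin{cor}
Let $1\leq p\leq\ell$. Then
\[
\Omega^p(\A_G)\Big/\sum_{v\in V}S\cdot\Omega^p(\A_{G-v})\cong N_V,
\]
and this quotient is nonzero if and only if $G^c$ is $p$-colorable.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main} for $G-v$, the module $S\cdot\Omega^p(\A_{G-v})$ is the sum of the summands with $v\notin W$.
This gives the isomorphism.
If there is no proper coloring, then $I_V=0$.
Otherwise, as $p\leq \ell$, there is a surjective proper coloring $\kappa$.
The polynomial $\prod_i\prod_{a\neq\kappa(i)}(x_i-t_a)$ is nonzero at $\kappa$ only.
Its sum over all permutations of $t_1,\dots,t_p$ lies in $I_V$, and is nonzero at $\kappa$ because only the identity permutation fixes $\kappa$.
\end{proof}

\section{Proof of Theorem \ref{thm:dichotomy}}

\subsection*{A basis for $\Omega^2(\A_G)$}
Let $p=2$.
For disjoint sets $A,A'\subset V$ with $A\neq\emptyset$, put
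\[
u=\prod_{i\in A}(x_i-t_1)\prod_{i\in A'}(x_i-t_2),\qquad
g^0_{A,A'}=\frac{u-\bar u}{t_2-t_1},\qquad
g^1_{A,A'}=\frac{t_2u-t_1\bar u}{t_2-t_1},
\]
where the bar exchanges $t_1$ and $t_2$.
The two quotients lie in $C_{A\cup A'}$ and have degrees $|A\cup A'|-1$ and $|A\cup A'|$.
They vanish at all colorings except the two with color classes $A$ and $A'$.
Write $x_U=\prod_{i\in U}x_i$ and fix $i\in A$.
The coefficients of the monomials
\begin{equation}
\label{eq:twomonomials}
x_{(A\cup A')\setminus\{i\}}\quad\text{and}\quad x_{A\cup A'}
\end{equation}
are $1,0$ in $g^0_{A,A'}$, and $0,1$ in $g^1_{A,A'}$.

Suppose that $W\neq\emptyset$ and that $G^c[W]$ is bipartite.
Let $(A_1,A_1'),\dots,(A_c,A_c')$ be the bipartitions of its components, with all $A_j\neq\emptyset$.
For $\bm b\in\{0,1\}^c$, put $g_W^{\bm b}=\prod_j g^{b_j}_{A_j,A'_j}$.
If $W$ is not a clique of $G$, let $\mathcal B_W$ be the set of all $g_W^{\bm b}$.
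If $W$ is a clique, then the $g_W^{\bm b}$ are the squarefree monomials, and we let $\mathcal B_W$ consist of those other than $x_W$ and $x_{W\setminus\{\min W\}}$.
For all other $W$, let $\mathcal B_W=\emptyset$.

\begin{prop}
\label{prop:basis2}
For $p=2$, the $E$-module $N_W$ is free with basis $\mathcal B_W$.
Hence the forms
\[
g\,\omega_W(e_1^ie_2^jf),
\]
where $W\subset V$, $f\in\mathcal B_W$, $i,j\geq0$, and $g$ is a monomial in the variables outside $W$, are a $\K$-basis of $\Omega^2(\A_G)$.
\end{prop}

\begin{proof}
If $W=\emptyset$ or $G^c[W]$ is not bipartite, there is no surjective proper coloring and $N_W=0$.
Otherwise there are $2^c$ proper colorings.
Evaluation at all colorings is injective on $C_W\otimes_ET$, so $I_W$ has rank at most $2^c$.
The $2^c$ elements $g_W^{\bm b}$ lie in $I_W$.
Their coefficients at the products of the monomials \eqref{eq:twomonomials}, one from each component, form the identity matrix.
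Hence they are an $E$-basis of $I_W$.

If $W$ is not a clique, then all proper colorings are surjective and $N_W=I_W$.
If $W$ is a clique, then $I_W=C_W$, and the same argument shows that $O_W$ has the basis $g^0_{W,\emptyset},g^1_{W,\emptyset}$.
By \eqref{eq:twomonomials}, $\mathcal B_W$ is a basis of $C_W/O_W$.
The last assertion follows from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}(1)]
If $W\neq\emptyset$ and $G^c[W]$ is bipartite, Proposition \ref{prop:basis2} gives
\[
\Hilb(N_W,q)=\frac{q^{|W|-c(W)}(1+q)^{c(W)}-\epsilon(W)\,q^{|W|-1}(1+q)}{(1-q)(1-q^2)}.
\]
Substitute this in \eqref{eq:hilb}.
\end{proof}

\begin{example}
Let $G$ be the $4$-cycle, so that $G^c$ consists of two disjoint edges.
The sets $W$ of sizes $2$, $3$ and $4$ give
\[
\Hilb\big(\Omega^2(\A_G),q\big)=\frac{4q^{-1}+2}{(1-q)^4}+\frac{4(q^{-1}+q^{-2})}{(1-q)^3}+\frac{q^{-2}+q^{-3}}{(1-q)^2}
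=\frac{q^{-3}+3q^{-2}+3q^{-1}-1}{(1-q)^4}.
\]
\end{example}

\subsection*{Kempe changes}
Now let $p=3$, and let $\mathrm{Col}$ be the set of proper $3$-colorings of $G^c$.
Fix two colors $\alpha,\beta$.
An {\bf $\{\alpha,\beta\}$-cube} is a nonempty set consisting of all proper colorings with a given class of the third color.
Removing this class from $G^c$ leaves a bipartite graph, whose components are the Kempe chains.
Each chain can be colored in two ways.
So the cube has coordinates $z_1,\dots,z_r\in\{0,1\}$, one for each chain.
We call the passage between two colorings in one such cube an {\bf $\{\alpha,\beta\}$-move}.

Let $R$ be $\Z$ or a field.
A function $s:\mathrm{Col}\to Rt_1\oplus Rt_2\oplus Rt_3$ is {\bf Kempe-linear} if, for all $\alpha\ne\beta$, its restriction to each $\{\alpha,\beta\}$-cube has the form
\[
s=s_0+(t_\alpha-t_\beta)\sum_j\gamma_jz_j,\qquad\gamma_j\in R,
\]
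with $s_0$ constant on the cube.
This is a system of homogeneous linear equations in the coefficients of the $s(\kappa)$.
It has integer coefficients and does not depend on $R$.
The next lemma uses localization in codimension one, as in GKM theory \cite{GKM}.

\begin{lemma}
\label{lem:kempe}
If $\Hilb(I_V,q)$ is the same over two fields, then the spaces of Kempe-linear functions over these fields have the same dimension.
\end{lemma}

\begin{proof}
Put $C=C_V\otimes_ET$ and $I=I_V\otimes_ET$, and recall that $T$ is a graded free $E$-module.
By interpolation, $C\otimes_T\Frac(T)$ is the space of all $\Frac(T)$-valued functions on colorings.
The subspace of functions vanishing on improper colorings is stable under permutations of $t_1,t_2,t_3$.
By Galois descent it is spanned by $I_V$.
Since $C_V/I_V$ is torsion-free, so is $C/I$.
Thus $I$ is the kernel of the evaluation of $C$ at the improper colorings.

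In the basis of monomials in the $x_i-t_1$, this evaluation is a matrix over $\K[t_2-t_1,t_3-t_1]$.
That ring has global dimension two, so $I$ is a graded free $T$-module.
Hence $\Hilb(I_V,q)$ determines the Hilbert series of $\Hom_T(I,T)$.

Regard $C$ as the ring $T[x_1,\dots,x_\ell]/(y_1,\dots,y_\ell)$.
By Lagrange interpolation, the coefficient of $x_1^2\cdots x_\ell^2$ in a product $sf\in C$ is
\[
\langle s,f\rangle=\sum_\kappa\frac{s(\kappa)f(\kappa)}{\prod_iP'(t_{\kappa(i)})}.
\]
This is a perfect pairing on $C$, since for one variable its Gram matrix is antitriangular with antidiagonal entries $1$.
For $f\in I$ only proper colorings contribute.
So, up to a degree shift by $2\ell$, the module $\Hom_T(I,T)$ equals
\[
\mathcal S=\{s:\mathrm{Col}\to\Frac(T)\mid\langle s,I\rangle\subset T\}.
\]
It suffices to show that $\mathcal S_1$ is the space of Kempe-linear functions.

The module $\mathcal S$ is the intersection of its localizations at the height one primes $\mathfrak q$ of $T$.
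For such a prime, $I_{\mathfrak q}$ is a direct summand of $C_{\mathfrak q}$.
Hence $\mathcal S_{\mathfrak q}$ consists of the restrictions to $\mathrm{Col}$ of the elements of $C_{\mathfrak q}$.
If $\mathfrak q$ contains no $t_\alpha-t_\beta$, these are all $T_{\mathfrak q}$-valued functions.

Let $\mathfrak q=(\delta)$ with $\delta=t_\alpha-t_\beta$.
By the Chinese remainder theorem, the $T_{\mathfrak q}$-algebra $C_{\mathfrak q}$ is generated by the indicator functions of the conditions $\kappa(i)\notin\{\alpha,\beta\}$, and by $\delta$ times the indicator functions of the conditions $\kappa(i)=\alpha$.
So $s\in\mathcal S_{\mathfrak q}$ if and only if, on every $\{\alpha,\beta\}$-cube, $s$ is a $T_{\mathfrak q}$-linear combination of the functions $\prod_{j\in F}(\delta z_j)$ with $F\subset[r]$.
It follows that the values of an element of $\mathcal S_1$ are linear forms.
For a function whose values are linear forms, the last condition says that the terms with $|F|\geq2$ vanish and those with $|F|=1$ have coefficients in $\K$.
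This is Kempe-linearity.
\end{proof}

\begin{lemma}
\label{lem:square}
Let $s$ be Kempe-linear and $D\subset V$.
Let $\sigma,\sigma'$ be colorings of $D$, and let $\chi,\chi'$ be colorings of $V\setminus D$, such that all four combinations are proper.
Suppose that $(\sigma,\chi)\to(\sigma',\chi)$ and $(\sigma,\chi)\to(\sigma,\chi')$ are moves. Then
\[
s(\sigma',\chi)-s(\sigma,\chi)=s(\sigma',\chi')-s(\sigma,\chi').
\]
\end{lemma}

\begin{proof}
If the moves use the same pair of colors, the four colorings form a parallelogram in one cube, on which $s$ is affine.
Otherwise the difference of the two sides is a scalar multiple of two non-proportional linear forms $t_\alpha-t_\beta$.
\end{proof}

\subsection*{A graph for each prime}
Fix a prime $m$.
A {\bf cell} is a triple $c=(c_0,c_1,c_2)\in\F_m^3$ with $c_0+c_1+c_2=0$.
A {\bf line} is a pair $(k,i)\in\{0,1,2\}\times\F_m$.
A {\bf mode} is a cell, a line, or the symbol $*$.
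We declare a cell $c$ to be {\bf incident} with exactly five modes: $c$ itself, the three lines $(k,c_k)$, and $*$.

We construct a graph $\Gamma$, which will be $G^c$.
It contains a triangle $r_1,r_2,r_3$.
When we say that a vertex has the {\bf list} $\{\alpha,\beta\}$, we mean that it is joined to $r_\gamma$, where $\gamma$ is the third color.
The other vertices and edges are as follows.
\begin{itemize}
\item There are vertices $d_0,d_1,d_2$ with list $\{1,2\}$, and a vertex $h$ joined to all three.
\item There is a vertex $X_u$ with list $\{1,3\}$ for each mode $u$, and a vertex $Y_c$ with list $\{2,3\}$ for each cell $c$.
We join $X_u$ to $Y_c$ when $c$ and $u$ are not incident, and we join $X_*$ to $h$.
\item There is an odd cycle containing pairwise nonadjacent vertices $X'_u$, one for each mode $u$.
We join $X'_u$ to $X_u$. The other vertices of the cycle have list $\{2,3\}$.
\item There is a second odd cycle containing pairwise nonadjacent vertices $Y'_c$, one for each cell $c$.
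We join $Y'_c$ to $Y_c$. The other vertices of this cycle have list $\{1,3\}$.
\item For each line $u=(k,i)$, there is a vertex $X''_u$ with list $\{2,3\}$, joined to $X_u$ and to the two vertices $d_j$ with $j\neq k$.
\end{itemize}

Call a proper coloring $\kappa$ of $\Gamma$ {\bf normalized} if $\kappa(r_\alpha)=\alpha$ for all $\alpha$.
For such a coloring, put $\varepsilon_k=\kappa(d_k)-1\in\{0,1\}$.
Call a mode $u$ {\bf active} if $\kappa(X_u)=3$, and call a cell $c$ {\bf selected} if $\kappa(Y_c)=3$.

An odd cycle uses all three colors.
So some $X'_u$ has color $1$ and some $Y'_c$ has color $2$.
Thus there are an active mode and a selected cell.
Every active mode $u$ is incident with every selected cell $c$, and the element
\[
g(\kappa)=c_0\varepsilon_0+c_1\varepsilon_1+c_2\varepsilon_2\in\F_m
\]
can be computed from $u$ and $\varepsilon$ alone:
\begin{itemize}
\item if $u$ is a cell, then $c=u$;
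\item if $u=(k,i)$, then $X''_u$ has color $2$, so $\varepsilon_j=0$ for $j\neq k$ and $g(\kappa)=i\varepsilon_k$;
\item if $u=*$, then $h$ has color $1$ or $2$, so $\varepsilon_0=\varepsilon_1=\varepsilon_2$ and $g(\kappa)=0$.
\end{itemize}
In particular, $g(\kappa)$ does not depend on the choice of the selected cell.
Every proper coloring is uniquely of the form $\tau\circ\kappa$, with $\kappa$ normalized and $\tau$ a permutation of the colors. Define
\[
\bar s(\tau\circ\kappa)=g(\kappa)\,(t_{\tau(2)}-t_{\tau(1)}).
\]

\begin{lemma}
\label{lem:modm}
The function $\bar s$ is Kempe-linear over $\F_m$.
\end{lemma}

\begin{proof}
Since $\bar s$ commutes with permutations of the colors, it is enough to consider an $\{\alpha,\beta\}$-cube that contains a normalized coloring.
Let $z_1$ be the coordinate of the chain through $r_\alpha$ and $r_\beta$.
We may assume that the normalized colorings in the cube form the face $z_1=0$.
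The transposition of $\alpha$ and $\beta$ replaces every $z_j$ by $1-z_j$.

Suppose $\{\alpha,\beta\}=\{1,3\}$.
For a normalized coloring, the class of color $2$ determines the colors of all $d_k$ and $Y_c$.
So $g$ is constant on the face $z_1=0$.
Thus $\bar s$ equals $g(t_2-t_1)$ on this face and $g(t_2-t_3)$ on the opposite face, as required.
The case $\{2,3\}$ is the same, because the class of color $1$ determines the colors of all $d_k$ and $X_u$.

Suppose $\{\alpha,\beta\}=\{1,2\}$.
The selected cells are constant on the face $z_1=0$, and each $\varepsilon_k$ is an affine function there.
Hence $g=g_0+\sum_{j\geq2}\gamma_jz_j$ on that face.
On the opposite face,
\[
\bar s=\Big(-g_0-\sum_{j\geq2}\gamma_j+\sum_{j\geq2}\gamma_jz_j\Big)(t_2-t_1).
\]
So $\bar s$ is $t_2-t_1$ times an affine function on the whole cube.
\end{proof}

\begin{lemma}
\label{lem:nolift}
The function $\bar s$ is not the reduction of a Kempe-linear function over $\Z$.
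\end{lemma}

\begin{proof}
Let $D=\{d_0,d_1,d_2,h\}$.
We call a coloring of $D$ a {\bf state}, and write it as $(\kappa(d_0),\kappa(d_1),\kappa(d_2);\kappa(h))$.
A {\bf control} is a normalized proper coloring of $\Gamma-D$.
A state and a control are {\bf compatible} if together they form a proper coloring.
This depends on the control only through the colors of $X_*$ and the $X''_u$.

For each incident pair $(c,u)$, fix a control $\chi(c,u)$ as follows.
The only active mode is $u$ and the only selected cell is $c$.
The vertex $X'_u$ is the only vertex of color $1$ on the first cycle, and $Y'_c$ is the only vertex of color $2$ on the second.
The vertex $X''_v$ has color $2$ if $v=u$, and color $3$ otherwise.

For a mode $u\neq c$ incident with $c$, the following moves lead from $\chi(c,c)$ to $\chi(c,u)$ through controls.
\begin{itemize}
\item[(a)] If $u$ is a line, recolor $X''_u$ with $2$.
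If necessary, exchange $2$ and $3$ on the first cycle so that $X'_u$ has color $2$.
\item[(b)] Recolor $X_u$ with $3$.
\item[(c)] Recolor $X'_u$ with $1$.
Removing $X'_c$ and $X'_u$ from the cycle leaves two nonempty paths.
Exchange $2$ and $3$ on each of them if necessary, so that both neighbors of $X'_c$ on the cycle have color $3$.
\item[(d)] Recolor $X'_c$ with $2$, and then $X_c$ with $1$.
If necessary, exchange $2$ and $3$ on the cycle.
\end{itemize}
If two cells $c,c'$ are incident with $u$, the same procedure on the second cycle and the vertices $Y_c,Y_{c'}$, with the colors $1$ and $2$ interchanged, leads from $\chi(c,u)$ to $\chi(c',u)$.
It does not recolor any neighbor of $D$.

We use the states
\[
\sigma=(1,1,1;3),\quad\sigma'=(2,2,2;3),\quad\theta=(1,1,1;2),\quad\theta'=(2,2,2;1),
\]
and the state $\sigma_k$ obtained from $\sigma$ by recoloring $d_k$ with $2$.
Let $s$ be Kempe-linear over $\Z$.
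Define integers $\lambda_k(c)$ and linear forms $\mu(c),\nu(c)$ by
\begin{align*}
\lambda_k(c)(t_2-t_1)&=s\big(\sigma_k,\chi(c,c)\big)-s\big(\sigma,\chi(c,c)\big),\\
\mu(c)&=s\big(\theta,\chi(c,c)\big)-s\big(\sigma,\chi(c,c)\big),\\
\nu(c)&=s\big(\theta',\chi(c,*)\big)-s\big(\theta,\chi(c,*)\big).
\end{align*}

Suppose $c_k=c'_k$, and let $u=(k,c_k)$.
The states $\sigma,\sigma_k,\theta$ are compatible with every control along
\[
\chi(c,c)\longrightarrow\chi(c,u)\longrightarrow\chi(c',u)\longrightarrow\chi(c',c').
\]
By Lemma \ref{lem:square}, $\lambda_k(c)=\lambda_k(c')$ and $\mu(c)=\mu(c')$.
So $\lambda_k(c)$ depends only on $c_k$, and we write it as $\lambda_k(c_k)$.
Any two cells are linked by steps that preserve one coordinate, so $\mu$ is constant.
Lemma \ref{lem:square} applied along $\chi(c,*)\to\chi(c',*)$ shows that $\nu$ is constant too.

Now follow the moves from $\chi(c,c)$ to $\chi(c,*)$.
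Let $\chi_1$ and $\chi_2$ be the controls just before and just after (b).
Up to $\chi_1$, the controls are compatible with $\sigma,\sigma',\theta$.
From $\chi_2$ on, they are compatible with $\theta,\theta'$.
By Lemma \ref{lem:square}, and since $s$ is affine on the $\{1,2\}$-cube through $(\sigma,\chi(c,c))$, we get
\[
s(\sigma',\chi_1)-s(\theta,\chi_1)=\sum_k\lambda_k(c_k)(t_2-t_1)-\mu,\qquad
s(\theta',\chi_2)-s(\theta,\chi_2)=\nu.
\]
Both $(\theta,\chi_1)\to(\theta,\chi_2)$ and $(\sigma',\chi_1)\to(\theta',\chi_2)$ are $\{1,3\}$-moves.
Indeed, the first recolors $X_*$, and the second exchanges the colors of $X_*$ and $h$.
Hence
\[
\sum_k\lambda_k(c_k)(t_2-t_1)\equiv\mu+\nu\pmod{t_1-t_3}.
\]
So the integer $\lambda_0(c_0)+\lambda_1(c_1)+\lambda_2(c_2)$ is the same for all cells.

Sum this integer over the $m$ cells with a given $c_0$.
Both $c_1$ and $c_2$ run over $\F_m$, so $m\lambda_0(c_0)$ is independent of $c_0$.
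Thus $\lambda_0$ is constant.
For $\bar s$, the corresponding function is $c\mapsto c_0$, which is not constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}(2)]
Each graded piece of $\Omega^p(\A_G)$ is the kernel of an integer matrix that does not depend on $\K$.
So its dimension depends only on the characteristic, and is smallest in characteristic $0$.

Let $G=\Gamma^c$ and $p=3$.
The Kempe-linear functions over $\Z$ form a saturated lattice.
Their reductions modulo $m$ therefore form a space whose dimension is that of the space of Kempe-linear functions over $\Q$.
By Lemmas \ref{lem:modm} and \ref{lem:nolift}, the space over $\F_m$ is larger.
By Lemma \ref{lem:kempe}, $I_V$ has different Hilbert series over $\Q$ and $\F_m$.
As $\Gamma$ contains a triangle, every proper coloring is surjective, so $N_V=I_V$.

By M\"obius inversion in \eqref{eq:hilb}, the Hilbert series of the modules $\Omega^3(\A_{G[W]})$ for $W\subset V$ determine that of $N_V$.
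So some induced subgraph of $G$ has the required property for $p=3$.
Adding an isolated vertex replaces $\Omega^p$ by $(\Omega^p\oplus\Omega^{p-1})\otimes_\K\K[x_{\ell+1}]$.
By the first paragraph, the differences between the two characteristics cannot cancel.
This proves the statement for all $p\geq3$.
\end{proof}

\section{Applications and related results}

\subsection*{Local cohomology and projective dimension}
For $\bm a\in\Z_{\geq0}^\ell$, let $y^{\bm a}=\prod_iy_i^{a_i}$ and $W(\bm a)=\{i\mid a_i=0\}$.
Since $y_iE[x_i]=\bigoplus_{a\geq1}y_i^aC_{\{i\}}$, we can rewrite \eqref{eq:decomp} as
\begin{equation}
\label{eq:squarefree}
\begin{aligned}
J&=\bigoplus_{\bm a}y^{\bm a}\big(I_{W(\bm a)}\otimes_EC_{V\setminus W(\bm a)}\big),\\
J/(J\cap\ker\omega)&=\bigoplus_{\bm a}y^{\bm a}\big(N_{W(\bm a)}\otimes_EC_{V\setminus W(\bm a)}\big).
\end{aligned}
\end{equation}
These are $\Z^\ell$-graded modules over $E[y_1,\dots,y_\ell]$, with $E$ in degree zero.
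Multiplication by $y_i$ maps the piece of degree $\bm a$ bijectively to the next piece whenever $a_i>0$.

For $Z\subset V$, define chain complexes $L(Z)$ and $L'(Z)$ of graded $E$-modules by
\[
L_k(Z)=\bigoplus_{W\subset Z,\ |W|=k}N_W\otimes_EC_{Z\setminus W},\qquad
L'_k(Z)=\bigoplus_{W\subset Z,\ |W|=k}I_W\otimes_EC_{Z\setminus W}.
\]
The component of the differential from $W$ to $W\setminus\{i\}$ is induced by the identity of $C_Z$, with the usual simplicial sign.
It is well defined because, up to sign, it is multiplication by $y_i$ in \eqref{eq:squarefree} for the graph $G[Z]$.

Write $\mideal_S$ and $\mideal_E$ for the graded maximal ideals.
Let $H^j_{\mideal_E}(L(Z))$ be the local hypercohomology, with $L_k(Z)$ in cohomological degree $-k$.
We will use a standard fact: if a graded module is finitely generated over a graded subalgebra, then its local cohomology at the maximal ideal, and hence its depth, can be computed over that subalgebra.

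\begin{theorem}
\label{thm:hochster}
For every graph $G$, every $p\geq 1$ and every $j$, the Hilbert series of $H^j_{\mideal_S}(\Omega^p(\A_G))$ is
\[
q^{\binom p2-p(\ell-1)}\sum_{Z\subset V}\Hilb\big(H^{j-\ell}_{\mideal_E}(L(Z)),q\big)\left(\frac{q^{-1}}{1-q^{-1}}\right)^{\ell-|Z|}.
\]
If all $N_W$ are free over $E$, in particular if $p\leq2$, then
\begin{equation}
\label{eq:pd}
\pd_S\Omega^p(\A_G)=\max\{k-p\mid H_k(L(Z)\otimes_E\K)\neq0\text{ for some }Z\subset V\}.
\end{equation}
If all $I_W$ are free over $E$, then
\begin{equation}
\label{eq:depthJ}
\depth J=\ell+p-\max\{k\mid H_k(L'(Z)\otimes_E\K)\neq0\text{ for some }Z\subset V\}.
\end{equation}
\end{theorem}

\begin{proof}
The $B$-module $J/(J\cap\ker\omega)$ is finitely generated over both $S$ and $E[y_1,\dots,y_\ell]$.
So its local cohomology is the local hypercohomology at $\mideal_E$ of its \v Cech complex on $y_1,\dots,y_\ell$.
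This complex of $E$-modules is the direct sum of its pieces of degree $\bm a\in\Z^\ell$.

If some $a_i>0$, the piece is acyclic, because inverting $y_i$ does not change any of its terms.
Otherwise let $Z=\{i\mid a_i=0\}$.
By \eqref{eq:squarefree}, the localization at $y_{V\setminus W}$ contributes $y^{\bm a}(N_W\otimes_EC_{V\setminus W})$ if $W\subset Z$, and zero if not.
This term has cohomological degree $\ell-|W|$.
So the piece is $y^{\bm a}L(Z)\otimes_EC_{V\setminus Z}$, with cohomological degrees raised by $\ell$.
Summing over $\bm a$, each $i\notin Z$ contributes the factor
\[
(1+q+\dots+q^{p-1})\sum_{a<0}q^{pa}=\frac{q^{-1}}{1-q^{-1}}.
\]
The power of $q$ in front is the degree of $\omega$. This proves the first formula.

Let $L$ be a bounded complex of finitely generated graded free $E$-modules, and let $k$ be the largest index with $H_k(L\otimes_E\K)\neq0$.
By the Auslander--Buchsbaum formula for complexes, the first nonzero local hypercohomology of $L$ is in degree $p-k$.
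Together with $\pd_S=\ell-\depth$, this gives \eqref{eq:pd}.
The same argument applied to $J$ gives \eqref{eq:depthJ}.
\end{proof}

Let $\Sigma_1(Z)$ be the clique complex of $G[Z]$.
For $p=1$, we have $H_k(L(Z)\otimes_E\K)=H_{k-1}(\Sigma_1(Z);\K)$, and Theorem \ref{thm:hochster} reduces to the description of the local cohomology of $\Omega^1(\A_G)$ in \cite{AM1}.
For $p=2$, a second simplicial complex appears:
\[
\Sigma_2(Z)=\{W\subset Z\mid G^c[W]\text{ is bipartite}\}.
\]

\begin{cor}
\label{cor:antihole}
If $H_j(\Sigma_2(Z),\Sigma_1(Z);\K)\neq0$ for some $Z\subset V$, then $\pd_S\Omega^2(\A_G)\geq j-1$.
If $G^c$ is an odd cycle of length $\ell\geq5$, then $\pd_S\Omega^2(\A_G)=\ell-3$.
\end{cor}

\begin{proof}
The elements of $\mathcal B_W$ have degree at most $|W|$.
There is one of degree $|W|$ exactly when $W\in\Sigma_2(Z)\setminus\Sigma_1(Z)$; it is unique, and its coefficient of $x_W$ is $1$.
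So the part of $L(Z)\otimes_E\K$ of internal degree $|Z|$ is the relative chain complex of $(\Sigma_2(Z),\Sigma_1(Z))$, with a face of dimension $j$ in position $j+1$.
The first claim follows from \eqref{eq:pd}.

If $G^c$ is an odd cycle, then $\Sigma_2(V)$ is the boundary of an $(\ell-1)$-simplex and $\Sigma_1(V)$ has smaller dimension.
So the first claim applies with $j=\ell-2$.
For the upper bound, $\Omega^2(\A_G)$ is extended from a reflexive module over the polynomial ring in the $\ell-1$ variables $x_i-x_\ell$.
\end{proof}

\begin{example}
Let $G^c$ be the $7$-cycle.
Then $\Sigma_1(V)$ is a M\"obius band, so none of its subcomplexes has homology in degree $2$ or more.
Thus $\pd_S\Omega^1(\A_G)=1$, while $\pd_S\Omega^2(\A_G)=4$.
So $\A_G$ is not tame, and this cannot be seen from its $1$-forms.
\end{example}

\subsection*{Complements of chordal graphs}
We now compare different orders, and indicate the order by a superscript.
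For $p=0$ we put $E^{(0)}=\K$, $J^{(0)}=S$, $I^{(0)}_\emptyset=\K$, and $I_W^{(0)}=0$ for $W\neq\emptyset$.
Let $(q)_n=\prod_{i=1}^n(1-q^i)$.
The following lemma holds for every graph.

\begin{lemma}
\label{lem:filtration}
The $B$-module $J^{(p)}\cap\ker\omega$ has a finite filtration whose nonzero quotients have depths $\depth\Omega^k(\A_G)+p-k$ with $0\leq k<p$.
Moreover,
\[
\Hilb\big(\Omega^p(\A_G),q\big)=\sum_{k=0}^p\frac{(-1)^{p-k}q^{p+\binom k2}}{(q)_{p-k}}\sum_{W\subset V}\frac{q^{-k|W|}\Hilb(I^{(k)}_W,q)}{(1-q)^{\ell-|W|}}.
\]
\end{lemma}

\begin{proof}
Write $M=M_0\oplus F$ with $F=\prod_i(t-x_i)\cdot M$.
By Laplace expansion, $\Delta J\subset\bigwedge^pM$ is the common kernel of the contractions with the functionals
\[
M\longrightarrow S/(x_i-x_j),\qquad f\longmapsto f(x_i),
\]
for the edges $\{i,j\}$ of $G^c$.
These functionals vanish on $F$.
So Lemma \ref{lem:presentation} gives a decomposition of $S$-modules
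\begin{equation}
\label{eq:wedge}
\Delta J\cong\bigoplus_{k=0}^p\Omega^k(\A_G)\otimes_S{\textstyle\bigwedge^{p-k}}F,
\end{equation}
in which the degrees of $\Omega^k(\A_G)$ are raised by $k(\ell-1)$.
The summands with $k<p$ correspond to $J\cap\ker\omega$.

The element $e_r$ sends $f_1\wedge\dots\wedge f_p$ to the sum of the products obtained by multiplying $r$ of the factors by $t$.
As $tF\subset F$, the partial sums of \eqref{eq:wedge} over $k\leq k_0$ are $B$-submodules.
Up to a shift, the $k$th quotient is $\Omega^k(\A_G)\otimes_\K E^{(p-k)}$.
It is a module over $S\otimes E^{(k)}\otimes E^{(p-k)}$, and $B$ acts through the finite extension $E^{(p)}\subset E^{(k)}\otimes E^{(p-k)}$.
Computing its depth over $S\otimes E^{(p-k)}$ gives the first claim.

The module $\bigwedge^nF$ is $S\otimes E^{(n)}$ with degrees raised by $\ell n+\binom n2$.
So \eqref{eq:wedge} gives
\[
\sum_{p\geq0}q^{\binom p2-p\ell}\Hilb(J^{(p)},q)z^p=
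\Big(\sum_{k\geq0}q^{-k}\Hilb\big(\Omega^k(\A_G),q\big)z^k\Big)\sum_{n\geq0}\frac{q^{\binom n2}z^n}{(q)_n}.
\]
By Euler's identities, the last series has the inverse $\sum_n(-z)^n/(q)_n$.
The formula follows from this and \eqref{eq:decomp}.
\end{proof}

For the rest of the paper, assume that $G^c$ is chordal.
Number the vertices so that, for each $v$, the neighbors $u<v$ of $v$ in $G^c$ form a clique of $G^c$.
We call them the {\bf earlier neighbors} of $v$.
Let $n_W(v)$ be the number of earlier neighbors of $v$ in $W$, and let $h_{W,v}$ be the product of $x_v-x_u$ over these neighbors $u$.
We identify $C_W$ with the ring $E[x_i\mid i\in W]/(y_i\mid i\in W)$.

\begin{lemma}
\label{lem:chordalbasis}
The products $\prod_{v\in W}x_v^{b_v}h_{W,v}$ with $0\leq b_v<p-n_W(v)$ are an $E$-basis of $I_W$.
\end{lemma}

\begin{proof}
We use induction on $|W|$, the case $W=\emptyset$ being clear.
Let $v=\max W$, $W'=W\setminus\{v\}$ and $n=n_W(v)$.
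If $n\geq p$, then $W$ has no proper coloring and $I_W=0$.

Let $n<p$ and $f\in C_W$.
Division in $C_{W'}[x_v]$ gives $f=h_{W,v}f'+f''$, where $\deg_{x_v}f'<p-n$ and $\deg_{x_v}f''<n$.
Suppose $f\in I_W$.
At an improper coloring of $W'$, the polynomial $f$ has $p$ roots in $x_v$, so $f$, $f'$ and $f''$ all become zero.
At a proper coloring of $W'$, the polynomial $f''$ vanishes at the $n$ distinct roots of $h_{W,v}$, so it becomes zero.
Thus $f''=0$ and the coefficients of $f'$ lie in $I_{W'}$.
Conversely, every such $h_{W,v}f'$ lies in $I_W$.
\end{proof}

\begin{cor}
\label{cor:cochordal}
If $G^c$ is chordal, then for all $p$ and over every field,
\[
\Hilb\big(\Omega^p(\A_G),q\big)=\frac{q^p}{(1-q)^\ell}\sum_{k=0}^p\frac{(-1)^{p-k}q^{\binom k2}}{(q)_k(q)_{p-k}}\sum_{W\subset V}\ \prod_{v\in W}\big(q^{n_W(v)-k}-1\big).
\]
\end{cor}

\begin{proof}
By Lemma \ref{lem:filtration}, it is enough to show that
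\[
\Hilb(I_W^{(k)},q)=\frac1{(q)_k}\prod_{v\in W}\frac{q^{n_W(v)}-q^k}{1-q}.
\]
This is clear for $k=0$, and follows from Lemma \ref{lem:chordalbasis} if all $n_W(v)<k$.
Otherwise $I_W^{(k)}=0$.
Let $v\in W$ be the first vertex with $n_W(v)\geq k$.
Its last earlier neighbor $u$ in $W$ satisfies $k>n_W(u)\geq n_W(v)-1$.
So $n_W(v)=k$ and the product vanishes.
\end{proof}

Our last result bounds the projective dimensions in all orders at once.
Let $r$ be the largest number of edges in an induced matching of $G^c$.
Equivalently, $r$ is the largest number of parts in an induced subgraph $K_{2,\dots,2}$ of $G$.
We use a theorem of Cameron \cite{Ca}: a chordal graph whose largest induced matching has $r$ edges contains $r$ cliques whose union meets every edge.

\begin{theorem}
\label{thm:tame}
Let $G$ be a graph that is not complete and whose complement is chordal. Then
\[
\pd_S\Omega^1(\A_G)=r-1\quad\text{and}\quad\pd_S\Omega^p(\A_G)\leq p(r-1)\ \text{ for all }p.
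\]
In particular, $\A_G$ is tame if and only if $G$ has no induced octahedron $K_{2,2,2}$.
\end{theorem}

\begin{proof}
The clique complex of an $r$-partite graph $K_{2,\dots,2}$ is an $(r-1)$-sphere.
So $\pd_S\Omega^1(\A_G)\geq r-1$ by \eqref{eq:pd}, and it remains to prove the upper bound.

We claim that $H_k(L'(Z)\otimes_E\K)=0$ for all $k>pr$ and $Z\subset V$.
Order the monomials of $C_Z\otimes_E\K=\K[x_v\mid v\in Z]/(x_v^p\mid v\in Z)$ lexicographically, with $x_\ell>\dots>x_1$.
Lemma \ref{lem:chordalbasis} gives a basis of $I_W\otimes_EC_{Z\setminus W}$.
The images of its elements in $C_Z\otimes_E\K$ have distinct leading monomials.
These are the $x^{\bm a}$ with $\bm a\in\{0,\dots,p-1\}^Z$ and $a_v\geq n_W(v)$ for all $v\in W$.
So the summands of $L'(Z)\otimes_E\K$ are subspaces of $C_Z\otimes_E\K$, and the differential consists of signed inclusions.

Filter this complex by leading monomials.
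The graded piece of $x^{\bm a}$ is the augmented chain complex of the simplicial complex
\[
\Sigma_{\bm a}=\{W\subset Z\mid n_W(v)\leq a_v\text{ for all }v\in W\},
\]
with $W$ in position $|W|$.
It suffices to prove the claim for this chain complex.

Choose $r$ cliques of $G^c$ as in Cameron's theorem, and let $R$ be the set of vertices of $Z$ outside them.
Then $R$ is independent in $G^c$.
A face of $\Sigma_{\bm a}$ meets each clique of $G^c$ in at most $p$ vertices, because all $a_v<p$.
So it has at most $pr$ vertices outside $R$.

Filter the chain complex by $|W\setminus R|$.
The graded pieces split into summands indexed by the faces $U\subset Z\setminus R$.
The summand of $U$ is the augmented chain complex of
\[
\{R'\subset R\mid U\cup R'\in\Sigma_{\bm a}\},
\]
shifted by $|U|$.
A vertex of $R$ has no neighbor in $R$.
The earlier neighbors of a vertex of $U$ form a clique, so at most one of them is in $R$.
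Hence $U\cup R'\in\Sigma_{\bm a}$ if and only if $U\cup\{v\}\in\Sigma_{\bm a}$ for every $v\in R'$.
Thus the displayed complex consists of all subsets of one set.
The summand is acyclic unless that set is empty, and then it is concentrated in position $|U|\leq pr$.
This proves the claim.

By \eqref{eq:depthJ}, we have $\depth J^{(p)}\geq\ell-p(r-1)$.
We show by induction on $p$ that $\depth\Omega^p(\A_G)\geq\ell-p(r-1)$, the case $p=0$ being trivial.
By Lemma \ref{lem:filtration} and the induction hypothesis, $J^{(p)}\cap\ker\omega$ has depth at least $\ell-p(r-1)+1$.
The depth lemma for
\[
0\longrightarrow J^{(p)}\cap\ker\omega\longrightarrow J^{(p)}\longrightarrow\Omega^p(\A_G)\longrightarrow0
\]
completes the induction.
The Auslander--Buchsbaum formula now gives the upper bound.
\end{proof}

\end{document}
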